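# A short proof of the De Stefani–Núñez-Betancourt theorem on F-thresholds of graded rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Stefani and Núñez-Betancourt proved that an $F$-pure standard graded ring satisfies $\operatorname{fpt}(R)\le -a_i(R)\le c^{\mathfrak m}(R)$ whenever $H^i_{\mathfrak m}(R)\neq0$, and that $\operatorname{fpt}(R)=-a_d(R)$ if $R$ is Gorenstein of dimension $d$. We prove the second inequality and the Gorenstein equality by a single construction: apply Frobenius to a socle element of least degree, then multiply it back into the socle. The proof uses only textbook properties of local cohomology, and it gives a sharper lower bound for $c^{\mathfrak m}(R)$.

## 1. The theorem

Let $K$ be a field of characteristic $p>0$. Let $R$ be a standard graded $K$-algebra of dimension $d$, generated by linear forms $x_1,\dots,x_n$, and put $\mathfrak m=(x_1,\dots,x_n)$. Thus $\mathfrak m^t=\bigoplus_{j\ge t}R_j$. A *form* is a homogeneous element of $R$. The letter $q$ denotes a power $p^e$ with $e\geq 1$, and $\mathfrak m^{[q]}=(x_1^q,\dots,x_n^q)$.

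Call $f\in R$ **$q$-split** if there is an additive map $\varphi\colon R\to R$ with
$$\varphi(r^qg)=r\varphi(g)\quad\text{for all } r,g\in R,\qquad\text{and}\qquad\varphi(f)=1.$$
In the usual notation, this says that the map $R\to R^{1/q}$, $1\mapsto f^{1/q}$, splits.

As in [DN], $R$ is **$F$-pure** if $1$ is $p$-split. Iterating $\varphi$ then shows that $1$ is $q$-split for every $q$. For such a ring, define:

- the $F$-pure threshold [TW], $\operatorname{fpt}(R)$, as the supremum of the real numbers $\lambda\ge0$ such that $\mathfrak m^{\lfloor (q-1)\lambda\rfloor}$ contains a $q$-split element for all $q\gg0$;
- the diagonal $F$-threshold [HMTW], $c^{\mathfrak m}(R)=\lim_{q\to\infty}\nu(q)/q$, where $\nu(q)=\max\{t:\mathfrak m^t\not\subseteq\mathfrak m^{[q]}\}$;
- the $a$-invariants, $a_i(R)=\sup\{j:H^i_{\mathfrak m}(R)_j\ne0\}$, with $\sup\emptyset=-\infty$.

The limit exists because $\nu(q)/q$ is at most $n$ and is nondecreasing. Indeed, applying a splitting of Frobenius shows that $f^p\in\mathfrak m^{[pq]}$ implies $f\in\mathfrak m^{[q]}$.

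**Theorem** ([DN, Theorem B]). *Let $R$ be an $F$-pure standard graded $K$-algebra of dimension $d$.*

1. *$\operatorname{fpt}(R)\le -a_i(R)$ for every $i$.*
2. *If $a_i(R)\neq-\infty$, then $-a_i(R)\le c^{\mathfrak m}(R)$.*
3. *If $R$ is Gorenstein, then $\operatorname{fpt}(R)=-a_d(R)$.*

The paper [DN] also assumes $[K:K^p]<\infty$. We do not use that assumption.

## 2. Earlier proofs and what is new

For strongly $F$-regular rings and $i=d$, these relations were part of a conjecture of Hirose, Watanabe and Yoshida [HWY]. The proofs known to me are as follows.

**Part (1).** The original proof is [DN, Theorem 4.3]. Singh, Takagi and Varbaro [STV, Proposition 3.5] reduce it to a degree count on one cohomology class. I use their argument and claim nothing new for this part.

**Part (2).** The Gorenstein case follows from Kustin and Vraciu [KV, Proposition 7.1], as Li observed [Li, §2]. The only general proof I know is [DN, Theorem 4.9]. It maps a graded free module onto $R^{1/q}$ and needs the induced map on $H^i_{\mathfrak m}$ to be surjective. For $i<d$ this rests on a result of Singh and Walther [SW, Lemma 2.5]: for an $F$-pure ring, the image of Frobenius generates $H^i_{\mathfrak m}(R)$.

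**Part (3).** The strongly $F$-regular case is [TW, Example 2.4(iv)]. There are several routes beyond it.

- The proof of [DN, Theorem 5.2] writes $R=S/I$ with $S$ a polynomial ring. It uses Fedder's description of splittings [Fe], a comparison of the free resolutions of $S/I^{[p]}$ and $S/I$, a lemma of Vraciu [Vr], and a limit formula for $\operatorname{fpt}$.
- The proof in [STV, Lemma 3.3(3) and Proposition 3.6] identifies $\operatorname{fpt}$ with an auxiliary threshold. It then enlarges the field, chooses a minimal reduction $J$ of $\mathfrak m$, and estimates the ideals $J^{[q]}:J^t$. A second argument there treats normal quasi-Gorenstein rings through divisors on $\operatorname{Proj}R$.
- One can also use graded duality for the finite map $R\to R^{1/q}$; compare [SaW].

Pande [Pa] has since proved the converse conjectured in [HWY]. That converse is not part of the theorem above.

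**What is new.** For each $q$ we choose one form $f$ of degree at least $-(q-1)a_i(R)$, by a maximality argument (Step 2 below).

- Part (2) then takes one line, for all $i$ at once. The Singh–Walther result is neither cited nor reproved, because no surjectivity statement is needed.
- The same form proves part (3), and we write down its splitting explicitly. We need no presentation of $R$, free resolution, field extension, reduction, auxiliary threshold, or duality theorem for Frobenius.
- The proof replaces $a_i(R)$ in (2) by the *least* socle degree of $H^i_{\mathfrak m}(R)$, and it needs only that Frobenius is injective on that module (§5.1). I do not know an earlier statement of this bound.

Two ingredients are familiar. The identity in Step 3 is standard, and is used for instance in [STV, Lemma 3.3(4)]. The principle behind Step 4, that splittings of a Gorenstein ring are detected on the socle of $H^d_{\mathfrak m}(R)$, is classical; see [Fe] and [STV, Lemma 2.9(3)]. We prove it directly.

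## 3. Standard facts

Let $H=H^i_{\mathfrak m}(R)$, computed by the Čech complex on $x_1,\dots,x_n$. We quote two facts, neither of which involves Frobenius.

**(A)** $H$ is a graded Artinian module [BH, §§3.5–3.6]. Hence $H_j=0$ for $j\gg0$, and the socle $\{\xi\in H:\mathfrak m\xi=0\}$ is a finite-dimensional graded vector space.

**(B)** If $R$ is Gorenstein and $i=d$, then the graded dual
$$\omega=\bigoplus_j\operatorname{Hom}_K(H_j,K),\qquad (ru)(\xi)=u(r\xi),$$
is a graded free $R$-module of rank one [BH, 3.6.11 and 3.6.19].

Raising Čech cochains to the $q$-th power gives the Frobenius action, an additive map $F_q\colon H\to H$ with
$$F_q(r\xi)=r^qF_q(\xi),\qquad F_q(H_j)\subseteq H_{qj}.$$

**(C)** If $f$ is $q$-split, then $\xi\mapsto fF_q(\xi)$ is injective on $H$.

To see this, extend $\varphi$ to each localization $R_x$ in the Čech complex by $\varphi(g/x^{qt})=\varphi(g)/x^t$. This gives a map of complexes that is left inverse to $z\mapsto fz^q$.

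## 4. Proof of the theorem

Part (1) is trivial when $H^i_{\mathfrak m}(R)=0$. So fix $i$ with $H=H^i_{\mathfrak m}(R)\ne0$, and put $a=a_i(R)$.

**Step 1: proof of (1).** Take $0\ne\xi\in H_a$. If $f\in\mathfrak m^t$ is $q$-split, then by (C), $fF_q(\xi)$ is a nonzero element of $\bigoplus_{j\ge t+qa}H_j$. Hence $t+qa\le a$, that is,
$$t\le-(q-1)a.\tag{i}$$
Put $t=\lfloor(q-1)\lambda\rfloor$, with $\lambda$ as in the definition of $\operatorname{fpt}(R)$, and let $q\to\infty$. This gives $\lambda\le-a$, proving (1). In particular, $a\le0$.

**Step 2: the form $f$.** Let $\eta$ be a nonzero homogeneous socle element of $H$ of **least** degree $s$. Since $H_a$ lies in the socle, $s\le a$.

Fix $q$, and choose a form $f$ of **largest** degree such that
$$fF_q(\eta)\neq0.$$
Such a form exists: $f=1$ qualifies by (C), and $H$ vanishes in large degrees. By maximality, each $x_j$ kills $fF_q(\eta)$. So $fF_q(\eta)$ is a nonzero socle element, and its degree $\deg f+qs$ is at least $s$. Therefore
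$$\deg f\ \ge\ -(q-1)s\ \ge\ -(q-1)a.\tag{ii}$$

**Step 3: proof of (2).** We have $x_j^qF_q(\eta)=F_q(x_j\eta)=0$ for every $j$, so $f\notin\mathfrak m^{[q]}$. Thus
$$\nu(q)\ge\deg f\ge-(q-1)a.$$
Divide by $q$ and let $q\to\infty$.

**Step 4: proof of (3).** Let $R$ be Gorenstein and $i=d$. We claim that *every form $f$ with $fF_q(\eta)\ne0$ is $q$-split*. Given the claim, (ii) shows that $\mathfrak m^{-(q-1)a}$ contains a $q$-split element for every $q$. So $\operatorname{fpt}(R)\ge-a$, and (1) gives equality.

To prove the claim, extend $\theta=fF_q(\eta)$ to a homogeneous basis of $H$ over the subfield $K^q$. Let $\mu(\xi)\in K$ be the $q$-th root of the $\theta$-coordinate of $\xi$. Then $\mu$ is additive and $\mu(c^q\xi)=c\mu(\xi)$ for $c\in K$. So each $g\in R$ defines a $K$-linear functional $\varphi(g)$ on $H$ by
$$\varphi(g)(\xi)=\mu\bigl(gF_q(\xi)\bigr).$$
If $g$ is a form, then $\varphi(g)$ vanishes on $H_j$ unless $\deg g+qj=\deg\theta$, so it is a homogeneous element of $\omega$. We obtain an additive map $\varphi\colon R\to\omega$. It satisfies $\varphi(r^qg)=r\varphi(g)$, because $r^qF_q(\xi)=F_q(r\xi)$.

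Now $\varphi(f)(\eta)=\mu(\theta)=1$, whereas every element of $\mathfrak m\omega$ vanishes on the socle element $\eta$. Thus $\varphi(f)$ is a homogeneous element of $\omega$ outside $\mathfrak m\omega$. By (B) it is a basis of $\omega$. Identifying $\omega$ with $R$ through this basis gives $\varphi(f)=1$, so $f$ is $q$-split. $\qquad\blacksquare$

## 5. Complements

The proof of the theorem is complete. This section records what else the method gives.

### 5.1. Sharper statements

Step 4 uses only that $\omega$ is free of rank one. So (3) holds for all $F$-pure quasi-Gorenstein standard graded rings.

Steps 2 and 3 use $F$-purity only to know that $F_q(\eta)\neq0$. They therefore prove the following.

**Proposition 1.** *Let $R$ be standard graded, and suppose that Frobenius acts injectively on $H^i_{\mathfrak m}(R)\ne0$. Let $s_i$ be the least degree of a nonzero homogeneous socle element of this module. Then $\nu(q)\ge-(q-1)s_i$ for every $q$.*

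This can be strictly stronger than (2), even for $F$-pure rings. Consider the Stanley–Reisner ring
$$R=\mathbb F_p[x,y,z,u,v]\big/\bigl((xyz)+(x,y,z)(u,v)\bigr).$$
Put $A=\mathbb F_p[x,y,z]/(xyz)$ and $B=\mathbb F_p[u,v]$. These rings are Gorenstein of dimension two, with $a$-invariants $0$ and $-2$. The exact sequence $0\to R\to A\oplus B\to\mathbb F_p\to0$ gives
$$H^0_{\mathfrak m}(R)=0,\qquad H^1_{\mathfrak m}(R)=\mathbb F_p,\qquad H^2_{\mathfrak m}(R)=H^2_{\mathfrak m}(A)\oplus H^2_{\mathfrak m}(B).$$
So $a_1(R)=a_2(R)=0$, and (2) says only that $c^{\mathfrak m}(R)\ge0$. But $s_2=-2$, so Proposition 1 gives $\nu(q)\ge2(q-1)$. This is an equality, because a nonzero monomial of $R$ involves at most two variables.

### 5.2. The top cohomology of an arbitrary ring

For $i=d$, [DN, Theorem 4.9] proves (2), with a lower limit, without assuming $F$-purity. For completeness, here is that argument written in terms of elements.

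**Proposition 2.** *Every standard graded $R$ satisfies $\nu(q)\ge-(q-1)a_d(R)$. Hence $\liminf_q\nu(q)/q\ge-a_d(R)$.*

*Proof.* Put $H=H^d_{\mathfrak m}(R)$ and $a=a_d(R)$. Compute $H$ from a homogeneous system of parameters with product $y$. Every homogeneous class can be written as $[g/y^{qt}]=gF_q([1/y^t])$ with $g$ a form. So we may choose homogeneous $g\in R$ and $\xi\in H$ with $0\neq gF_q(\xi)\in H_a$, and with $\deg g$ as small as possible.

If $g=\sum_j g_jx_j^q$ with forms $g_j$ of degree $\deg g-q$, then some $g_jF_q(x_j\xi)$ is a nonzero element of $H_a$, contradicting minimality. Thus $g\notin\mathfrak m^{[q]}$, and
$$\nu(q)\ge\deg g=a-q\deg\xi\ge a-qa.\qquad\blacksquare$$

### 5.3. F-pure regular sequences

The claim in Step 4 also gives the Bertini-type result [DN, Theorem D].

**Proposition 3.** *Let $R$ be Gorenstein and $F$-pure, let $K$ be infinite, and put $k=\operatorname{fpt}(R)=-a_d(R)$. There is a regular sequence of linear forms $\ell_1,\dots,\ell_k$ such that every $R/(\ell_1,\dots,\ell_j)$ is $F$-pure.*

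*Proof.* The $(p-1)$-th powers of linear forms span $R_{p-1}$, because $K$ is infinite and the multinomial coefficients $\binom{p-1}{\alpha}$ are nonzero modulo $p$. So the products $(\ell_1\cdots\ell_k)^{p-1}$ span $R_{k(p-1)}$.

Take $q=p$ and $i=d$. The form $f$ of Step 2 is $p$-split, so it has degree exactly $k(p-1)$ by (i) and (ii). Hence some product $(\ell_1\cdots\ell_k)^{p-1}$ does not kill $F_p(\eta)$. By Step 4 this product is $p$-split, say by $\varphi$.

If $\ell_1r=0$, then $r=\varphi\bigl(r^p(\ell_1\cdots\ell_k)^{p-1}\bigr)=0$, so $\ell_1$ is a nonzerodivisor. The map $g\mapsto\varphi(\ell_1^{p-1}g)$ preserves the ideal $(\ell_1)$, and so shows that $(\ell_2\cdots\ell_k)^{p-1}$ is $p$-split in $R/(\ell_1)$.

Any ring with an element $h$ that is $p$-split by a map $\psi$ is $F$-pure, as the map $g\mapsto\psi(hg)$ shows. Thus $R/(\ell_1)$ is $F$-pure, and we repeat the preceding paragraph with $\ell_2,\dots,\ell_k$. $\qquad\blacksquare$
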